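# Differential Batalin–Vilkovisky algebras arising from singular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Koszul, extended by Huebschmann to twilled Lie–Rinehart algebras, identifies the exact generators of the Gerstenhaber algebra of multi vector fields with the flat connections on the determinant of the tangent bundle. We extend this correspondence to quasi-projective schemes in characteristic zero with arbitrary singularities. The derived algebra of multi vector fields is quasi-isomorphic to a differential Batalin–Vilkovisky algebra if and only if the scheme is Gorenstein and its dualizing sheaf has a flat connection. The space of Batalin–Vilkovisky structures is discrete, and its points are these connections. The proof rests on descriptions, free of finiteness hypotheses, of the homotopy generators of exterior algebras and of algebras of multiderivations.

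## Introduction

The Tian–Todorov lemma asserts that a holomorphic volume form turns the algebra of multi vector fields into a differential Batalin–Vilkovisky (dBV) algebra. Building on Koszul [18], Huebschmann [16, Theorem 5.4.6] determined all structures of this kind. Let $(A,L',L'')$ be a twilled Lie–Rinehart algebra with $L'$ finitely generated and projective of rank $n$. Then the exact generators of the differential Gerstenhaber (dG) algebra $(\mathrm{Alt}_A(L'',\Lambda_AL'),d'')$ correspond to the flat $L''$-invariant connections on $\Lambda^n_AL'$. In geometry, the hypothesis on $L'$ expresses smoothness. The purpose of this paper is to remove it for algebraic varieties.

Let $X$ be a closed subscheme of a smooth variety over a field of characteristic zero. Its multi vector fields form a dG-algebra
$$\mathrm{Pol}_X=\bigoplus_{p\ge0} R\mathcal Hom(\Lambda^p\mathbb L_X,\mathcal O_X)[-p],$$
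where $\mathbb L_X$ is the cotangent complex. Since this algebra is defined up to quasi-isomorphism, its generators have to be taken up to homotopy. Our main result, Theorem 5.1, says the following.

*The algebra $\mathrm{Pol}_X$ is quasi-isomorphic to a dBV-algebra if and only if $X$ is Gorenstein and its dualizing sheaf $\omega_X$ has a flat connection. In that case, the space of homotopy generators which lower $p$ by one is discrete, and it is in bijection with the set of flat connections on $\omega_X$.*

Thus the Tian–Todorov lemma holds for every Gorenstein Calabi–Yau scheme, and no analogue holds near a non-Gorenstein point. The scheme need not be reduced or a local complete intersection. Outside the latter case, $\mathbb L_X$ is not perfect, so it has no determinant, and the usual models of $\mathrm{Pol}_X$ have no strict exact generator (Remark 8.4).

The paper is arranged as follows. Sections 1 and 2 describe the homotopy generators of an arbitrary dG-algebra in terms of modules. Section 3 treats exterior algebras of differential graded Lie–Rinehart algebras of any rank; Theorem 3.1 contains Huebschmann's correspondence for exact generators in characteristic zero. Section 4 treats algebras of multiderivations, which for singular $X$ are in general not exterior algebras. Theorem 4.1 shows that a homotopy generator is determined by its interaction with functions, and that every coherent choice of this interaction occurs. Grothendieck duality (Section 5) converts these data into a connection on the dualizing complex. Such a connection forces the Gorenstein property (Section 6), and is then a connection in the classical sense (Section 7).

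Several earlier results construct Batalin–Vilkovisky structures from additional data. Vitagliano [24] obtains homotopy BV-operators from right modules over homotopy Lie–Rinehart algebras, and Pridham [22] adapts this to the multiderivations of a commutative dg algebra. Lambre [19] obtains BV-algebras from calculi with duality. Brav and Rozenblyum [3] characterize framed $E_2$-algebras by means of an invariant vector in an equivariant module, and apply this to the Hochschild cochains of Calabi–Yau categories. Our Theorem 2.1 is the analogue of their characterization for the BV operad; we prove it because we need it with weights. Tian–Todorov lemmas for degenerate Calabi–Yau varieties are also known in logarithmic geometry [4], where they concern a different algebra. The interpretation of mixed modules as connections and the role of the dualizing complex are familiar from [1] and [5], and the comparison with classical connections uses a theorem of Bhatt [2]. To our knowledge, the necessity of the Gorenstein condition and the classification on singular schemes are new.

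We treat only exact generators, and only characteristic zero. Singular complex analytic spaces are not covered.

## 1. Homotopy generators

Let $k$ be a field of characteristic zero. A *complex* is a cochain complex over $k$, with differential $\delta$, together with a second $\mathbb Z$-grading, by *weight*, which $\delta$ preserves. Signs depend only on the degree, and $[\cdot,\cdot]$ denotes the graded commutator. A complex *has weights $\ge0$* if its cohomology vanishes in negative weights. It has them *strictly* if the complex itself does. Modules are regarded as objects of derived $\infty$-categories.

A *dG-algebra* is a unital commutative algebra in complexes with a Gerstenhaber bracket $\{\cdot,\cdot\}$ of degree and weight $-1$, normalized to be graded symmetric. A *dBV-algebra* has in addition an operator $\Delta$ of degree and weight $-1$ such that $\Delta^2=[\delta,\Delta]=0$ and
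$$\{a,b\}=\Delta(ab)-(\Delta a)b-(-1)^{|a|}a\Delta b .$$

Two variants will occur. In the *inhomogeneous* variant, weights are forgotten. In the *twilled* variant, complexes have a further grading $q$, preserved by $\delta$, and a square zero operator $d''$. This operator raises the degree and $q$ by one, preserves the weight, anticommutes with $\delta$, and acts on tensor products by the Leibniz rule. Quasi-isomorphisms always refer to $\delta$.

In each variant, our algebras are algebras over a coloured dg operad. Hence they form model categories, and the forgetful functors preserve sifted homotopy colimits [14], [21]. Inverting quasi-isomorphisms gives $\infty$-categories $\mathsf{Ger}$ and $\mathsf{BV}$.

**Definition 1.1.** The space $\mathrm{Gen}(G)$ of *homotopy generators* of a dG-algebra $G$ is the homotopy fibre of $\mathsf{BV}\to\mathsf{Ger}$ over $G$. For a presheaf of dG-algebras, it is the space of lifts of this presheaf to $\mathsf{BV}$.

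A point of $\mathrm{Gen}(G)$ is thus a dBV-algebra joined to $G$ by quasi-isomorphisms of dG-algebras. See [6] for the operadic description of such structures.

Call $G$ *standard* if $G=\mathrm{Sym}(\mathfrak g)$, where $\mathfrak g$ is closed under the bracket and has a well-ordered homogeneous basis such that $\delta$ takes each basis element to a polynomial in earlier ones.

**Lemma 1.2.** *Every dG-algebra $G$ has a functorial standard resolution, which may be chosen cofibrant. If $G$ has weights $\ge0$ strictly, it also has a functorial standard resolution with this property.*

*Proof.* Attach cells, in the category of all dG-algebras or of those with weights $\geq0$ strictly. The result is $\mathrm{Sym}(\mathfrak g)$, where $\mathfrak g$ is a free shifted Lie algebra on a well-ordered set of generators. In the second case, $\mathfrak g$ is taken modulo the ideal generated by the elements of negative weight.

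In both cases $\mathfrak g$ is graded by finite multisets of generators. Compare two multisets at the largest generator whose multiplicities differ. This is a well-ordering, and $\delta$ takes a Lie word to a polynomial in Lie words with smaller multisets. ∎

Let $\mathcal D(G)$ be the associative algebra generated by the algebra $G$ and an element $\Delta$ of degree and weight $-1$, with $\delta\Delta=0$ and relations
$$\Delta^2=0,\qquad [[\Delta,a],b]=\{a,b\}\quad(a,b\in G).\tag{1.1}$$
Write $L_a=[\Delta,a]$. If the bracket is zero, then $\mathcal D(G)=\Omega(G)[\Delta]$. Here $\Omega(G)$ is the de Rham algebra, whose differential $d$ has degree and weight $-1$, and $[\Delta,\alpha]=d\alpha$. Modules over $\Omega(G)[\Delta]$ will be called *mixed $\Omega(G)$-modules*.

**Lemma 1.3.** *Let $G=\mathrm{Sym}(\mathfrak g)$ be standard. Then $\mathcal D(G)$ is the enveloping algebra of $\mathfrak h=\mathfrak g\oplus L\mathfrak g\oplus k\Delta$, where*
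$$[a,b]=0,\quad [\Delta,a]=L_a,\quad [L_a,b]=\{a,b\},\quad [L_a,L_b]=(-1)^{|a|+1}L_{\{a,b\}},$$
*and $\Delta$ commutes with itself and with $L\mathfrak g$. For the filtration by the number of factors $\Delta$, the natural map $\Omega(G)[\Delta]\to\mathrm{gr}\,\mathcal D(G)$ is an isomorphism.*

*Proof.* Both sides of the second relation in (1.1) are symmetric and are derivations in $b$. So it suffices to impose this relation for $a,b\in\mathfrak g$. The resulting presentation is that of the enveloping algebra of $\mathfrak h$. The last assertion is the Poincaré–Birkhoff–Witt (PBW) theorem. ∎

A standard algebra is cofibrant as a commutative algebra. Hence a quasi-isomorphism of standard algebras induces quasi-isomorphisms on $\Omega$ and on $\mathcal D$. It also does so on $\mathcal D/\mathcal D\Delta$, because $\mathcal D$ is semi-free as a right module over $k[\Delta]/(\Delta^2)$.

## 2. Generators and volume forms

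A *pointed calculus* is a triple $(G,N,m)$ consisting of a dG-algebra $G$, a $\mathcal D(G)$-module $N$, and a cocycle $m\in N$ of degree and weight zero with $\Delta m=0$. Pointed calculi are algebras over a coloured operad, and we write $\mathsf{Cal}$ for their $\infty$-category. Call $m$ a *volume form* if $a\mapsto am$ is a quasi-isomorphism $G\to N$. Let $\mathsf{Vol}\subset\mathsf{Cal}$ be the full subcategory defined by this condition.

**Theorem 2.1.** *The functor $\mathsf{BV}\to\mathsf{Vol}$, $B\mapsto(B,B,1)$, is an equivalence.*

*Proof.* The forgetful functors from $\mathsf{BV}$ and from $\mathsf{Vol}$ to complexes, the latter being $(G,N,m)\mapsto G$, are conservative and preserve geometric realizations. By [20, Corollary 4.7.3.16], it suffices to show that free objects go to free objects. So let $B$ be the free dBV-algebra on a cofibrant complex $V$. We must prove that, for $(G,N,m)$ in $\mathsf{Vol}$,
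$$\mathrm{Map}((B,B,1),(G,N,m))\simeq\mathrm{Map}(V,G).\tag{2.1}$$

As a dG-algebra, $B$ is free on $W=V\oplus V'$, where $V'=\Delta V$; see [7]. Put $\mathcal D=\mathcal D(B)$, and let $\mathcal P$ be the subalgebra generated by $B$ and the $L_a$. By Lemma 1.3, $\mathcal D=\mathcal P\oplus\mathcal P\Delta$, and the words in the $L_e$, where $e$ runs through a basis of $W$, form a basis of the left $B$-module $\mathcal P$.

Put $r_e=L_e-\Delta_B(e)$. Filtering by word length shows that the words in the $r_e$ also form a basis. Since $r_e$ annihilates $1\in B$, the sequence
$$0\to\mathcal P\otimes W\to\mathcal P\to B\to0,\qquad p\otimes e\mapsto pr_e,$$
is exact.

Identify $\mathcal P$ with $\mathcal D/\mathcal D\Delta$. For $v\in V$ and $v'=\Delta_Bv$ we have $\Delta r_v=-r_{v'}$ in this module. The sequence therefore becomes an exact sequence of $\mathcal D$-modules
$$0\to\mathcal D\otimes V'\to\mathcal D/\mathcal D\Delta\to B\to0,\qquad v'\mapsto\Delta\cdot v-v'.$$
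Thus a cofibrant resolution of $(B,B,1)$ is obtained from the free pointed calculus on $W$, placed in the algebra, by attaching a cone on $V'$ to the module. The left side of (2.1) is consequently the homotopy fibre of
$$\mathrm{Map}(V,G)\times\mathrm{Map}(V',G)\to\mathrm{Map}(V',N),\qquad(f,f')\mapsto\Delta(fm)-f'm.$$
As $m$ is a volume form, this fibre projects by an equivalence onto $\mathrm{Map}(V,G)$. ∎

**Corollary 2.2.** *For $G$ standard, $\mathrm{Gen}(G)$ is the space of pairs $(N,m)$, where $N$ is a $\mathcal D(G)$-module and $m\colon\mathcal D/\mathcal D\Delta\to N$ is a map such that $G\to N$ is an equivalence. If $G$ has weights $\ge0$, giving $m$ amounts to giving a map of complexes $k\to N$. The same statements hold for presheaves.*

*Proof.* Restrict to cofibrant dG-algebras; this does not change the localizations. The functor $(G,N,m)\mapsto G$ is a fibration by restriction of scalars. Restriction preserves quasi-isomorphisms. Along a quasi-isomorphism of algebras it is an equivalence of localized fibres, by Lemma 1.3.

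Such a fibration localizes to a cartesian fibration whose fibres are the localized fibres [15, Proposition 2.1.4]. These are the $\infty$-categories of $\mathcal D(G)$-modules under $\mathcal D/\mathcal D\Delta$. Apply Theorem 2.1, and for presheaves take sections.

Finally, $\mathcal D\Delta$ has a periodic free resolution with generators in negative weights. So $\mathrm{Map}_{\mathcal D}(\mathcal D\Delta,N)$ is contractible when $N$ has weights $\ge0$. ∎

## 3. Generators of exterior algebras

In this section and the next, $G=\mathrm{Sym}(\mathfrak g)$ is standard and has weights $\ge0$ strictly. We write
$$R=G_0=\mathrm{Sym}(\mathfrak g_0),\qquad\Omega=\Omega(R),\qquad\mathcal D=\mathcal D(G),\qquad\mathcal D^0=\Omega[\Delta]\subset\mathcal D.$$
By Lemma 1.3, $\mathcal D$ is semi-free as a right $\mathcal D^0$-module.

The pair $(R,\mathcal L)$, with $\mathcal L=G_1[1]$, is a dg Lie–Rinehart algebra. We say that $G$ is *of exterior type* if $\mathrm{Sym}_R(G_1)\to G$ is a quasi-isomorphism. The derived exterior algebra of any dg Lie–Rinehart algebra is of this type.

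**Theorem 3.1.** *Let $G$ be of exterior type, in the ordinary or the twilled variant. Then $\mathrm{Gen}(G)$ is equivalent to the space of right $U(R,\mathcal L)$-module structures on the $R$-module $R$.*

*Proof.* Replacing $G$ by its standard subalgebra $\mathrm{Sym}_R(G_1)$, we may assume that $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$. Regard $R$ as the quotient of $\mathcal D^0$ by its part of negative weight, and put $Q=\mathcal D\otimes_{\mathcal D^0}R$. By PBW,
$$Q=G\otimes U(L\mathfrak g_1).$$
This has no negative weights. Therefore $Q_0=R\otimes U(L\mathfrak g_1)$ is a quotient algebra of the weight zero part of $\mathcal D$, and $Q=G\otimes_RQ_0$ is a $(\mathcal D,Q_0)$-bimodule.

For $x\in G_1$ and $f\in R$ we have $L_{xf}=L_xf$ in $Q_0$. Together with the relations of Lemma 1.3, this shows that $x\mapsto L_x$ identifies $U(R,\mathcal L)^{\mathrm{op}}$ with $Q_0$. Indeed, both algebras are the smash product of $R$ with the enveloping algebra of $\mathfrak g_1[1]$.

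The kernel of $\mathcal D^0\to R$ has a free resolution with generators in negative weights. Hence, on $\mathcal D$-modules with weights $\ge0$, the functor $N\mapsto N_0$ is right adjoint to
$$S\mapsto Q\otimes^L_{Q_0}S=G\otimes^L_RS.$$
The unit is an equivalence. So $Q_0$-modules are equivalent to those $\mathcal D$-modules $N$ for which $G\otimes^L_RN_0\to N$ is an equivalence. An element $m$ is a volume form exactly when $N$ has this property and $R\to N_0$ is an equivalence. Corollary 2.2 completes the proof. ∎

**Example 3.2.** Let $(A,L',L'')$ be a twilled Lie–Rinehart algebra over $k$, with $L'$ finitely generated and projective of rank $n$. Put $\mathcal A''=\mathrm{Alt}_A(L'',A)$ and $\mathcal L'=\mathrm{Alt}_A(L'',L')$. In the twilled variant, with $\delta=0$, the algebra $\mathrm{Alt}_A(L'',\Lambda_AL')$ is of exterior type, since $\mathcal L'$ is projective over $\mathcal A''$. By PBW, the enveloping algebra of a standard model is quasi-isomorphic to $U(\mathcal A'',\mathcal L')$.

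After subtracting the weight and $q$ from the degree, all algebras and operations involved lie in degree zero. So both spaces in Theorem 3.1 are sets of strict structures. The first consists of the exact generators commuting with $d''$. The second consists of the differential graded right $U(\mathcal A'',\mathcal L')$-module structures on $\mathcal A''$. These are the flat $L''$-invariant connections on $\Lambda_A^nL'$, by [16, Section 7]. We recover the correspondence of [16, Theorem 5.4.6] for exact generators.

## 4. Generators of multiderivation algebras

Let $N$ be an $\Omega$-module with weights $\ge0$. Projection onto weight zero induces a map $N\to R\mathrm{Hom}_R(\Omega,N_0)$, the Hom being taken weight by weight. Call $N$ *coinduced* if this map is an equivalence.

This holds if and only if $\mathrm{Map}_\Omega(P,N)$ is contractible for every $\Omega$-module $P$ with weights $>0$. Indeed, the target of the map has this orthogonality property by adjunction, and the fibre of the map has weights $>0$.

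The algebra $G$ is an $\Omega$-module, with $df$ acting as $\{f,\cdot\}$. We say that $G$ is *of multiderivation type* if this module is coinduced. For any cofibrant commutative dg algebra $R$, a standard model of the Schouten algebra $\mathrm{Hom}_R(\Omega(R),R)$ is of this type.

A *mixed structure* on an $\Omega$-module $K$ is a mixed $\Omega$-module together with an $\Omega$-linear equivalence with $K$. We write $\mathrm{Mix}(K)$ for the space of these.

**Theorem 4.1.** *If $G$ is of multiderivation type, then $\mathrm{Gen}(G)\simeq\mathrm{Mix}(G)$. The same holds for a presheaf of such algebras, provided its restriction maps $R\to R'$ induce equivalences $\Omega(R)\otimes_R^LR'\simeq\Omega(R')$.*

We need two lemmas.

**Lemma 4.2.** *Let $N$ be a $\mathcal D$-module with weights $\ge0$, and let $m\colon k\to N$. Then $a\mapsto am$ lifts canonically to an $\Omega$-linear map $G\to N$. The same is true in the inhomogeneous variant if $H(R)$ lies in degrees $\le0$ and $H(N)$ in degrees $\ge0$.*

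*Proof.* The space $\mathrm{Map}_\Omega(\Omega^{\ge1},N)$ is contractible. In the first case this follows from the weights. In the second case it holds because $H(\Omega)$ lies in degrees $\le0$ and $H(\Omega^{\ge1})$ in degrees $<0$. So $m$ extends uniquely to an $\Omega$-linear map $R\to N$.

The subalgebra $\mathcal E\subset\mathcal D$ generated by $G$ and $\Omega$ is $G\otimes_R\Omega$, by PBW. Extension of scalars gives the required map $G=\mathcal E\otimes^L_\Omega R\to N$. ∎

Let $\mathcal C^0$ and $\mathcal C$ be the stable presentable $\infty$-categories of $\mathcal D^0$-modules and of $\mathcal D$-modules with weights $\ge0$. Let $\mathcal K^0\subset\mathcal C^0$ be the localizing subcategory generated by the modules $\mathcal D^0\otimes_\Omega P$, where $P$ has weights $>0$. A set of such modules suffices to generate it. Its right orthogonal consists of the coinduced modules.

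**Lemma 4.3.** *For $K\in\mathcal C^0$, the cone of $K\to\mathcal D\otimes_{\mathcal D^0}K$ belongs to $\mathcal K^0$.*

*Proof.* Dividing by the submodule of negative weight, we may assume that $K$ has weights $\ge0$ strictly.

Define the *height* of a word in $\mathcal D$ as the sum of the weights of its letters from $G$. It equals the weight of the word plus the number of factors $\Delta$. The filtration by height is therefore a reindexing of the one in Lemma 1.3. It starts with $\mathcal D^0$, and its quotients are $\Omega(G)_{(w)}\otimes_\Omega\mathcal D^0$. Here $\Omega(G)_{(w)}$ is the part of height $w$, where $a$ and $da$ both have height equal to the weight of $a$.

Hence the cone has an exhaustive increasing filtration with quotients
$$M_w=\Omega(G)_{(w)}\otimes_\Omega K,\qquad w\ge1,$$
on which $\Delta$ acts as $d\otimes1+1\otimes\Delta$. These have weights $\ge0$ strictly, because $\Omega(G)$ is generated over $\Omega$ by elements $a$ and $da$ with $a$ of positive weight.

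Let $\iota$ be contraction with the Euler derivation: $\iota(a)=0$ and $\iota(da)=pa$ for $a\in G_p$. It is $\Omega$-linear, anticommutes with $\delta$, raises the weight by one, and has square zero. It thus acts on $M_w$, where
$$\Delta\iota+\iota\Delta=w.$$
Since $w$ is invertible, $M_w=P\oplus\Delta P$ with $P=\iota M_w$, and $\Delta$ is injective on $P$. In other words, $M_w\cong\mathcal D^0\otimes_\Omega P$. The $\Omega$-module $P$ has weights $>0$, so $M_w\in\mathcal K^0$. ∎

*Proof of Theorem 4.1.* By Lemma 4.3, the functor $T=\mathcal D\otimes_{\mathcal D^0}-$ maps $\mathcal C^0$ to $\mathcal C$. Let $r$ be its right adjoint, restriction of scalars, and let $\mathcal K\subset\mathcal C$ be the localizing subcategory generated by $T\mathcal K^0$. Its right orthogonal $\mathcal K^\perp$ consists of the $\mathcal D$-modules that are coinduced over $\Omega$. Lemma 4.3 gives $rT\mathcal K^0\subset\mathcal K^0$. Since $r$ preserves colimits, $r\mathcal K\subset\mathcal K^0$.

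For a coinduced $N\in\mathcal C^0$, form the localization triangle $K\to TN\to N'$ with $K\in\mathcal K$ and $N'\in\mathcal K^\perp$. Then $N\mapsto N'$ is left adjoint to
$$r\colon\mathcal K^\perp\to(\mathcal K^0)^\perp.\tag{4.1}$$
The unit is the composite $N\to rTN\to rN'$. Both maps have cones in $\mathcal K^0$. The cone of the composite is also coinduced, and is therefore zero. As $r$ is conservative, (4.1) is an equivalence.

By Lemma 4.2, $m$ is a volume form exactly when $N$ is coinduced and $R\to N_0$ is an equivalence. Corollary 2.2 and (4.1) now identify $\mathrm{Gen}(G)$ with the space of coinduced mixed modules $N$ equipped with an equivalence $R\simeq N_0$. This is $\mathrm{Mix}(G)$, since coinduction is fully faithful.

For presheaves, the hypothesis ensures that restriction of scalars along the restriction maps preserves coinduced modules. So (4.1) is a fibrewise equivalence of cartesian fibrations, and it induces an equivalence on sections. ∎

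## 5. Singular varieties and duality

Let $Y$ be a smooth separated $k$-variety of dimension $n$, and let $X\subset Y$ be a closed subscheme. From now on, $R\to\mathcal O_X$ denotes a Tate resolution. Thus $R=\mathrm{Sym}_{\mathcal O_Y}(Z)$, where $Z$ lies in negative degrees and is locally free of finite rank in each degree. It exists because every coherent sheaf on $Y$ is a quotient of a locally free one.

Let $\Omega$ be the de Rham algebra of $R$ over $k$, so that $\Omega^p$ represents $\Lambda^p\mathbb L_X[p]$. With the Schouten bracket,
$$\mathrm{Pol}_X=\bigoplus_p\mathcal Hom_R(\Omega^p,R)$$
is a sheaf of dG-algebras. Its part of weight $p$ has coherent cohomology, situated in degrees $\ge p$.

We regard sheaves as presheaves on the affine open subsets of $Y$. All our complexes have quasi-coherent cohomology, so that sheafification and derived sections identify the two points of view.

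A *flat connection* on a line bundle on $X$ is an extension of it to a line bundle with integrable connection on the formal completion $\widehat Y$ of $Y$ along $X$. This is a stratification in the sense of Grothendieck [8], and does not depend on $Y$. Such extensions have no nontrivial automorphisms (see Section 7). For $X$ Gorenstein, we write $\mathrm{Conn}(\omega_X)$ for the set of isomorphism classes of flat connections on the dualizing sheaf.

**Theorem 5.1.** *The following are equivalent.*

(i) *After forgetting weights, $\mathrm{Pol}_X$ is quasi-isomorphic, as a sheaf of dG-algebras, to a sheaf of dBV-algebras.*

(ii) *The space $\mathrm{Gen}(\mathrm{Pol}_X)$ is nonempty.*

(iii) *The scheme $X$ is Gorenstein, and $\omega_X$ has a flat connection.*

*Moreover, if $X$ is Gorenstein, then $\mathrm{Gen}(\mathrm{Pol}_X)$ is homotopy equivalent to the discrete set $\mathrm{Conn}(\omega_X)$.*

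For $X=Y$, this is the correspondence between exact generators of $\Lambda T_X$ and flat connections on $\Lambda^nT_X$. The proof will be completed in Section 7.

Let $\mathcal I$ be the Cousin complex of the de Rham algebra $\Omega_Y$, with weights raised by $n$. The Cousin complex is functorial for sheaves of abelian groups, so $d$ makes $\mathcal I$ a mixed $\Omega_Y$-module. Its weight zero part $I$ is a bounded injective resolution of $\omega_Y[n]$. The wedge product identifies $\mathcal I$ with $\mathcal Hom_{\mathcal O_Y}(\Omega_Y,I)$.

For an $\Omega$-module $K$, put
$$\mathbb DK=\mathcal Hom_{\Omega_Y}(K,\mathcal I)=\mathcal Hom_{\mathcal O_Y}(K,I).$$
This is an exact functor on $\Omega$-modules. If $K$ is mixed, so is $\mathbb DK$, with
$$\Delta\varphi=d\circ\varphi-(-1)^{|\varphi|}\varphi\circ\Delta.$$
The evaluation map $K\to\mathbb D\mathbb DK$ respects these structures. It is a quasi-isomorphism when $K$ has coherent cohomology in each weight and degree [13, V.2.1]. The $R$-module $\omega=\mathbb DR$ is the dualizing complex of $X$.

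**Proposition 5.2.** *There is an equivalence $\mathrm{Gen}(\mathrm{Pol}_X)\simeq\mathrm{Mix}(\Omega\otimes_R\omega)$. Under hypothesis* (i) *of Theorem 5.1, the module $\Omega\otimes_R\omega$ has a mixed structure after forgetting weights.*

*Proof.* Choose a functorial standard resolution of $\mathrm{Pol}_X$ with weights $\ge0$ strictly. It is of multiderivation type. The de Rham algebra of its weight zero part maps quasi-isomorphically to $\Omega$, since both compute the exterior powers of $\mathbb L_X$. Theorem 4.1 gives $\mathrm{Gen}(\mathrm{Pol}_X)\simeq\mathrm{Mix}(\mathrm{Pol}_X)$.

By adjunction and biduality,
$$\mathbb D(\Omega\otimes_R\omega)=\mathcal Hom_R(\Omega,\mathbb D\omega)\simeq\mathrm{Pol}_X$$
as $\Omega$-modules. Hence $\mathbb D$ identifies the mixed structures on $\mathrm{Pol}_X$ with those on $\Omega\otimes_R\omega$.

Under (i), the inhomogeneous variants of Corollary 2.2 and Lemma 4.2 give a mixed structure on $\mathrm{Pol}_X$. The same duality applies, because only finitely many weights contribute to each cohomological degree. ∎

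## 6. The Gorenstein property

The next result is a derived form of the fact that a coherent module with a connection is locally free. We work over an affine open set $\mathrm{Spec}\,O\subset Y$, and we forget weights. We write $X\cap\mathrm{Spec}\,O=\mathrm{Spec}\,A$, and use $R$, $\Omega$, $\omega$ for the sections over this set.

**Proposition 6.1.** *If $\Omega\otimes_R\omega$ has a mixed structure, then $A$ is Gorenstein.*

*Proof.* Let $u$ be a variable of degree $2$. For a complex $C$ which is bounded above and has an operator $\Delta$, give $C((u))$ the differential $\delta+u\Delta$. In each degree, $C((u))$ is a product of components of $C$.

Represent the mixed structure by a semi-free $\Omega[\Delta]$-module $M$ which is bounded above. Put $S=M\otimes_\Omega R$. This is a semi-free $R$-module quasi-isomorphic to $\omega$, and $\Delta$ acts $R$-linearly on it. Fix a closed point $x\in\mathrm{Spec}\,A$. Let $\mathfrak m\subset R$ and $\mathfrak M\subset\Omega$ be the kernels of the maps to $k(x)$. The ideal $\mathfrak M$ is stable under $\delta$ and $d$.

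*Step 1.* Put $W=\mathfrak m/\mathfrak m^2$. Since $k(x)$ is separable over $k$,
$$\mathfrak M^jM/\mathfrak M^{j+1}M=\mathrm{Sym}^j_{k(x)}(W\oplus dW)\otimes_{k(x)}M/\mathfrak MM.$$
The derivation $\iota$ with $\iota(dw)=w$ and $\iota(w)=0$ satisfies $[\delta+u\Delta,\iota\otimes1]=ju$ on this quotient. For $j\ge1$, the quotient therefore becomes acyclic on applying $((u))$. It follows that
$$\varprojlim_j\,(M/\mathfrak M^jM)((u))\to(M/\mathfrak MM)((u))=(S/\mathfrak mS)((u))$$
is a quasi-isomorphism. This map factors through
$$\varprojlim_j\,(S/\mathfrak m^jS)((u))\to(S/\mathfrak mS)((u)),\tag{6.1}$$
so (6.1) is surjective on cohomology.

*Step 2.* Choose a semi-free $R$-module $S'\simeq\omega$ which is bounded above and has finitely many generators in each degree. Let $\varphi_0\colon S'\to S$ be a homotopy equivalence. We can solve
$$[\delta,\varphi_i]=-\Delta\varphi_{i-1}\qquad(i\ge1)$$
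successively for $R$-linear maps $\varphi_i$ of degree $-2i$. Indeed, the right side is a cocycle, with class in $\mathrm{Ext}_A^{1-2i}(\omega,\omega)=0$.

Give $S'$ the operator $\Delta=0$. Then $\sum u^i\varphi_i$ induces compatible quasi-isomorphisms $(S'/\mathfrak m^jS')((u))\to(S/\mathfrak m^jS)((u))$. The towers are surjective, so we may replace $S$ by $S'$ in (6.1).

*Step 3.* In each degree, $S'$ is finitely generated over $O$, and its $\mathfrak m$-adic filtration is cofinal with the one defined by the maximal ideal of $x$ in $O$. So $\varprojlim S'/\mathfrak m^jS'=S'\otimes_O\widehat O_x$. As $\Delta$ is now zero, the surjectivity of (6.1) says that
$$H(\omega)\otimes_O\widehat O_x\to H(\omega\otimes^L_Ak(x))$$
is surjective. The source is bounded, hence so is the target. Thus $\omega_x$ has finite projective dimension. Consequently $A_x\simeq R\mathrm{Hom}(\omega_x,\omega_x)$ has finite injective dimension. ∎

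## 7. Flat connections

Suppose that $X$ is Gorenstein. After a shift on each connected component, $\omega$ is the line bundle $\omega_X$.

Keep the affine notation, and assume that $\omega_X$ has a generator $s$ over $A=O/J$. Let $\widehat O$, $\widehat J$ and $\widehat\Omega_Y$ denote the $J$-adic completions. A flat connection is described by its connection form with respect to a lift of $s$. This is a closed form in $\widehat\Omega^1_Y$, well defined modulo $d\log(1+\widehat J)=d\widehat J$. Thus, locally,
$$\mathrm{Conn}(\omega_X)=\widehat\Omega^1_{Y,\mathrm{cl}}/d\widehat J.\tag{7.1}$$
An element of $\widehat J$ annihilated by $d$ vanishes in the completed local ring at every closed point, and is therefore zero. Hence flat connections have no nontrivial automorphisms, and they form a sheaf of sets.

We replace $\Omega$ and its modules by their tensor products with $\widehat O$ over $O$. This does not change their cohomology, and $d$ and $\Delta$ extend. Give $u$ degree $2$ and weight $1$, and put $D=\delta+u\Delta$; on $\Omega[[u]]$ this is $\delta+ud$. Let $F$ be the weight zero part of $u\Omega[[u]]$.

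**Lemma 7.1.** *We have $H^i(F)=0$ for $i\le0$. The map $\beta\mapsto u\beta$ identifies the right side of* (7.1) *with $H^1(F)$.*

*Proof.* The weight zero part of $\Omega[[u]]$ is the Hodge-completed derived de Rham complex of $A$. Consider the map to it from $(\widehat\Omega_Y,d)$, given by multiplying $p$-forms by $u^p$.

Filter both sides by the finite filtration given by the ideal of forms on $Y$ of positive degree. On the quotients, the map is $\Omega^i_Y$ tensored with the unit map from $\widehat O$ to the Hodge-completed derived de Rham complex of $\widehat O\to A$. Bhatt's theorem [2, Section 4] states that, for an ideal in a noetherian $\mathbb Q$-algebra, the Hodge-completed derived de Rham complex of the quotient map is the adic completion of the algebra. So our map is a quasi-isomorphism.

It is compatible with the augmentations to $A$. Taking kernels, we see that $F$ is quasi-isomorphic to $\widehat J\to\widehat\Omega^1_Y\to\widehat\Omega^2_Y\to\cdots$. ∎

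**Lemma 7.2.** *Let $M$ be a mixed module, with weights forgotten, and let $m$ be a cocycle of degree zero such that $\Omega\to M$, $1\mapsto m$, is a quasi-isomorphism. There are $\tilde m\in M[[u]]$ of degree zero and $\alpha\in u\Omega[[u]]$ of degree one such that*
$$\tilde m\equiv m\pmod u,\qquad D\alpha=0,\qquad D\tilde m=\alpha\tilde m.$$
*The class of $\alpha$ in $H^1(u\Omega[[u]])$ depends only on $M$ and the class of $m$. Replacing $m$ by $gm$, with $g\in\widehat O^\times$, adds $u\,d\log g$ to it. If $M$ has weights and $m$ has weight zero, then $\tilde m$ and $\alpha$ may be taken of weight zero.*

*Proof.* Start with $\tilde m=m$ and $\alpha=0$. Suppose that $e=D\tilde m-\alpha\tilde m$ and $c=D\alpha$ are divisible by $u^p$, with leading coefficients $e_p$ and $c_p$. From $Dc=0$ and $De=\alpha e-c\tilde m$ we obtain
$$\delta c_p=0,\qquad\delta e_p=-c_pm.$$
Since the cone of $\Omega\to M$ is acyclic, there are $\alpha_p$ and $m_p$ with
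$$c_p+\delta\alpha_p=0,\qquad e_p+\delta m_p-\alpha_pm=0.$$
Adding $u^p\alpha_p$ to $\alpha$ and $u^pm_p$ to $\tilde m$ makes $e$ and $c$ divisible by $u^{p+1}$. This proves existence, and the construction respects weights.

Let $(\tilde m',\alpha')$ be a second solution, for a cohomologous $m'$. Multiplication by $\tilde m$ is a quasi-isomorphism
$$(\Omega[[u]],\,D+\alpha-\alpha')\to(M[[u]],\,D-\alpha'),$$
because it is one modulo $u$. So $\tilde m'$ is cohomologous to $\gamma\tilde m$, where $D\gamma=(\alpha'-\alpha)\gamma$. After changing $\gamma$ by a coboundary, we have $\gamma\equiv1$ modulo $u$. Then $\alpha'-\alpha=D\log\gamma$.

Finally, $D(g\tilde m)=(u\,d\log g+\alpha)\,g\tilde m$. ∎

*Proof of Theorem 5.1.* Clearly (ii) implies (i).

Assume (i). By Propositions 5.2 and 6.1, $X$ is Gorenstein, and $\Omega\otimes_R\omega$ has a mixed structure $M$ with weights forgotten. A local generator $s$ of $\omega_X$ determines the class of a cocycle $m$ as in Lemma 7.2. The weight zero component of the resulting class $[\alpha]$ lies in $H^1(F)$. By Lemma 7.1 and (7.1), it defines a local flat connection on $\omega_X$. By Lemma 7.2, this connection is independent of $s$ and is compatible with restriction. The local connections therefore glue, which proves (iii).

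It remains to prove the last assertion, which also shows that (iii) implies (ii). A flat connection $(E,\nabla)$ on $\omega_X$ gives the mixed module $E\otimes_{\mathcal O_Y}\Omega$, with $\Delta=\nabla\otimes1+1\otimes d$. Its weight zero part is quasi-isomorphic to $E|_X=\omega_X$. We obtain a map of sheaves of spaces
$$\mathrm{Conn}(\omega_X)\to\mathrm{Mix}(\Omega\otimes_R\omega).\tag{7.2}$$
By Proposition 5.2, it suffices to show that (7.2) is an equivalence on the affine open sets considered above. There it sends a closed form $\beta$ to the module $M_\beta=\Omega$ with $\Delta=d+\beta$. Lemma 7.2 assigns the class $[u\beta]$ to this module. So (7.2) is injective on components, by Lemma 7.1.

In $\Omega[\Delta]$ we have $(\Delta-\beta)^2=0$, and $M_\beta$ has the periodic free resolution defined by right multiplication with $\Delta-\beta$. Hence $R\mathrm{Hom}_{\Omega[\Delta]}(M_\beta,M)$ is the weight zero part of
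$$(M[[u]],\,D-u\beta).\tag{7.3}$$

Given a mixed structure $M$, choose $m$ representing $s$, and choose $\tilde m,\alpha$ of weight zero as in Lemma 7.2. By Lemma 7.1, $\alpha=u\beta+D\gamma$ for a closed form $\beta$ and some $\gamma\in F$. Then $e^{-\gamma}\tilde m$ is a cocycle in (7.3) which lifts $m$. It defines an equivalence $M_\beta\to M$ of mixed structures. So (7.2) is surjective on components.

Finally, the loop space of $\mathrm{Mix}$ at $M_\beta$ is the fibre over the identity of
$$\mathrm{Map}_{\Omega[\Delta]}(M_\beta,M_\beta)\to\mathrm{Map}_\Omega(M_\beta,M_\beta).$$
By (7.3), its homotopy groups are $H^{-i}(F)$ for $i\ge0$. These vanish by Lemma 7.1. ∎

## 8. Consequences and examples

**Corollary 8.1 (Tian–Todorov lemma for singular schemes).** *Let $X$ be Gorenstein. A nowhere vanishing section $\sigma$ of $\omega_X^{\otimes r}$, $r\ge1$, determines a homotopy generator of $\mathrm{Pol}_X$. In particular, $\mathrm{Pol}_X$ has a homotopy generator in a neighbourhood of a point if and only if $X$ is Gorenstein at that point.*

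*Proof.* Locally write $s^{\otimes r}=f\sigma$, and lift $f$ to a unit of $\widehat O$. The classes of $\frac1r\,d\log f$ in (7.1) define a global flat connection. Apply Theorem 5.1. For the last assertion, use that the Gorenstein locus is open and that $\omega_X$ is locally trivial on it. ∎

**Example 8.2.** Let $A$ be a finite-dimensional local algebra with residue field $k$. On a formal disc, a line bundle with integrable connection is trivial, and its horizontal sections form a line. Hence $\mathrm{Gen}(\mathrm{Pol}_{\mathrm{Spec}\,A})$ is the set of linear forms $\lambda\colon A\to k$ for which $\lambda(ab)$ is nondegenerate, taken modulo scalars.

**Example 8.3.** Let $X=\mathbb A^2/\mu_3$, with $\mu_3$ acting by scalars. The ordinary multiderivations of $\mathcal O_X$ are the invariant multi vector fields on $\mathbb A^2$. The standard divergence operator commutes with $\mathrm{GL}_2$, so it is an exact generator for their bracket. But $X$ is not Gorenstein, and so $\mathrm{Pol}_X$ has no homotopy generator near the vertex. Thus the obstruction in Theorem 5.1 is not detected by ordinary multiderivations.

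**Remark 8.4.** Homotopies cannot be avoided in Theorem 5.1. Suppose that $X$ is not a complete intersection at a point. By Halperin's theorem on the nonvanishing of deviations [12], near this point $R$ has a variable $z_i$ in every degree $-i<0$. The odd derivations
$$\theta=\sum_{i\ge1}z_i\frac{\partial}{\partial z_{i+1}},\qquad\eta=\sum_{i\ge1}(-1)^{i-1}z_{i+1}\frac{\partial}{\partial z_i}$$
belong to $\mathrm{Pol}_X$, and $[\theta,\eta]=z_1\,\partial/\partial z_1$.

A strict exact generator $\Delta$ of weight $-1$ would be a derivation of the bracket. It would therefore map $[\theta,\eta]$ into the ideal generated by the $z_i$. But
$$\Delta(z_1\,\partial/\partial z_1)=\pm z_1\Delta(\partial/\partial z_1)\pm1,$$
which does not lie in this ideal. So, at a Gorenstein point which is not a complete intersection, homotopy generators exist, although no Tate resolution carries a strict exact one.
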